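\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Optimal complementary McCarthy inequalities]
{Optimal complementary McCarthy inequalities: $3$-convex functions, eigenvalue refinements and exact envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

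\begin{abstract}
Audenaert's conjecture, recently proved by Zhang \cite{Zha26} and by Li and Zhou \cite{LZ26}, compares $\Tr(A+B)^p-\Tr A^p-\Tr B^p$ with $(2^p-2)\Tr C^p$, where $A,B$ are positive definite matrices and $C=(A^{1/2}BA^{1/2})^{1/2}$. We strengthen this result in two directions. First, we prove an eigenvalue inequality which holds precisely for the functions with convex derivative. For each real power $p\ne0,1,2$, it is strictly stronger than the conjectured inequality at every pair $A\ne B$. Second, we determine the best possible bound for $\Tr(A+B)^p$ in terms of $\Tr A^p$, $\Tr B^p$ and $\Tr C^p$ for all real $p\ne0$. For $p\ge3$ we also find the optimal remainder in terms of $\Tr C^p$ and $\Tr A^{p/2}B^{p/2}$. The main tools are a spectral truncation and a majorization for positive block matrices.
\end{abstract}

\maketitle

\section{Introduction}

We write $\M_n$ for the complex $n\times n$ matrices, and $\PP_n$ and $\PP_n^+$ for the positive semidefinite and the positive definite ones. Eigenvalues $\lambda_j(\cdot)$ of Hermitian matrices and singular values $s_j(\cdot)$ are listed in nonincreasing order, and $x_+=\max\{x,0\}$. For a pair $A,B\in\PP_n^+$ and a real number $p$, put
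\[
C=(A^{1/2}BA^{1/2})^{1/2},\qquad
\Delta_p(A,B)=\Tr(A+B)^p-\Tr A^p-\Tr B^p .
\]

McCarthy's inequality \cite{McC67} says that $\Delta_p(A,B)\ge0$ for $p\ge1$ and $\Delta_p(A,B)\le0$ for $0<p\le1$. Rotfel'd \cite{Rot69} showed that only convexity matters here: if $\varphi$ is a continuous convex function on $[0,\infty)$ with $\varphi(0)=0$, then
\begin{equation}\label{eq:rotfeld}
\Tr\varphi(A+B)\ge\Tr\varphi(A)+\Tr\varphi(B),\qquad A,B\in\PP_n.
\end{equation}
In 2012, Audenaert \cite{Aud12} considered the quantitative form
\begin{equation}\label{eq:aud}
\Delta_p(A,B)\ge(2^p-2)\Tr C^p,\qquad p\in[0,1]\cup[2,\infty),
\end{equation}
with the opposite inequality for all other real $p$. He proved it for $p\le-2$ and $0<p\le3$, and conjectured the remaining cases; see also \cite[Section~3]{AK17}. The conjecture was settled by Zhang \cite[Theorem~1.2]{Zha26} and by Li and Zhou \cite{LZ26}. For $p>3$, Zhang uses the tracial joint spectral measures of Hein\"avaara \cite{Hei25}, while Li and Zhou use a Hessian estimate for functions with convex second derivative. Both papers treat $p<0$ separately, by log-majorization. Li and Zhou also show that equality for $p<0$ forces $A=B$.

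The coefficients in \eqref{eq:aud} cannot be improved one at a time, because $A=B$ gives equality. Two questions remain. Is there a statement for general functions which is to \eqref{eq:aud} what \eqref{eq:rotfeld} is to McCarthy's inequality? And what is the best bound, linear or not, in terms of the three traces that occur in \eqref{eq:aud} besides $\Tr(A+B)^p$? We answer both.

\subsection{A refinement for \texorpdfstring{$3$}{3}-convex functions}

A real function $f$ on $(0,\infty)$ is called \emph{$3$-convex} if it is differentiable and $f'$ is convex. We write
\[
\Delta_f(A,B)=\Tr\bigl(f(A+B)-f(A)-f(B)\bigr),\qquad
\delta_f(a,b)=f(a+b)-f(a)-f(b).
\]

\begin{thm}\label{thm:main}
Let $A,B\in\PP_n^+$, and set
\[
\alpha_j=\min\{\lambda_j(A),\lambda_j(B),\lambda_j(C)\},\qquad
\beta_j=\frac{\lambda_j(C)^2}{\alpha_j},\qquad 1\le j\le n.
\]
Then every $3$-convex function $f$ satisfies
\begin{equation}\label{eq:main}
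\Delta_f(A,B)\ \ge\ \sum_{j=1}^n\delta_f(\alpha_j,\beta_j)\ \ge\ \Tr f(2C)-2\Tr f(C).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] The first inequality is an equality whenever $A$ and $B$ are diagonal with nonincreasing entries.
\item[(ii)] If $f'$ is strictly convex, the second inequality is strict unless $A=B$.
\item[(iii)] If a $C^1$ function $f$ satisfies the first inequality for all diagonal $A,B\in\PP_2^+$, then $f$ is $3$-convex.
\end{enumerate}
\end{thm}

The third derivative of $x^p$ has the sign of $p(p-1)(p-2)$. Taking $f(x)=\pm x^p$ and comparing the two ends of \eqref{eq:main} therefore gives \eqref{eq:aud} for all real $p$ at once, and explains why its direction changes at $0$, $1$ and $2$. By (ii), the middle term is strictly better than the right side of \eqref{eq:aud} whenever $p\ne0,1,2$ and $A\ne B$. In particular, for all these exponents equality in \eqref{eq:aud} holds only when $A=B$. As an example beyond powers, $f(x)=\log(1+x)$ gives
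\[
\frac{\det(I+A+B)}{\det(I+A)\det(I+B)}\ge\frac{\det(I+2C)}{\det(I+C)^2}.
\]

The proof of Theorem~\ref{thm:main} is elementary. It suffices to treat $f(x)=(x-1)_+^2$. For this function one may cut off the spectra of $A$ and $B$ at $1$, after which only an arithmetic--geometric mean inequality remains to be proved.

\subsection{Optimal bounds for powers}

Bounds for the norm of a sum in terms of the overlap of the summands were proposed by Carbery \cite{Car09}; see \cite{CFIL21} for $L_p$ and \cite{CIMW26} for Schatten classes. For two nonnegative functions, Ivanisvili and Mooney \cite{IM20} found the optimal upper and lower bounds. One of their two envelopes is the following function. For $x,y,z>0$, put $v=\min\{x/z,\,y/z,\,1\}$ and
\begin{equation}\label{eq:G}
G_p(x,y,z)=
\begin{cases}
x+y+\bigl((v^{1/p}+v^{-1/p})^p-v-v^{-1}\bigr)z,&p>0,\\[1mm]
(v^{1/p}+v^{-1/p})^p\,z,&p<0.
\end{cases}
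\end{equation}
Our second result is that the same function gives the optimal form of \eqref{eq:aud} for matrices.

\begin{thm}\label{thm:envelope}
Let $A,B\in\PP_n^+$. For $0<p\le1$ and for $p\ge2$,
\begin{equation}\label{eq:envelope}
\Tr(A+B)^p\ge G_p\bigl(\Tr A^p,\Tr B^p,\Tr C^p\bigr).
\end{equation}
The opposite inequality holds for $p<0$ and for $1<p<2$. The bound is best possible at every point: if $p\ne0$, $x,y,z>0$ and $z^2\le xy$, there are diagonal pairs in $\PP_3^+$ along which
\[
\bigl(\Tr A^p,\Tr B^p,\Tr C^p,\Tr(A+B)^p\bigr)\longrightarrow\bigl(x,y,z,G_p(x,y,z)\bigr).
\]
\end{thm}

The condition $z^2\le xy$ is forced by H\"older's inequality. For $p>0$, $p\ne1,2$, the bound \eqref{eq:envelope} improves \eqref{eq:aud} exactly when $z>\min\{x,y\}$. For $p<0$ it does so unless $x=y=z$. Unlike \eqref{eq:aud}, it is an equality for all proportional $A$ and $B$. The main new range is $p>3$: for $0<p\le3$ one could also combine \cite{IM20} with the Golden--Thompson argument of \cite{Aud12}, and the case $p<0$ has a short direct proof. Together with known norm compression inequalities, Theorem~\ref{thm:envelope} determines the closure of the joint range of the four traces; see Remark~\ref{rem:range}.

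For $2\le p\le3$, Audenaert proved \eqref{eq:aud} with $\Tr C^p$ replaced by $\Tr A^{p/2}B^{p/2}$. This is stronger, because the Araki--Lieb--Thirring inequality \cite{Ara90} gives
\begin{equation}\label{eq:ALT}
\Tr A^{p/2}B^{p/2}\ge\Tr C^p,\qquad p\ge2.
\end{equation}
He also showed that the stronger form fails for every $p>3$ \cite[Section~4]{Aud12}. The next theorem is its sharp substitute. Let
\[
\gamma_p(a)=(a+1)^p+(a-1)^p-2a^p,\qquad a\ge1.
\]

\begin{thm}\label{thm:remainder}
Let $A,B\in\PP_n^+$, $z=\Tr C^p$ and $w=\Tr A^{p/2}B^{p/2}$. Then
\begin{equation}\label{eq:remainder}
\Delta_p(A,B)\ge
\begin{cases}
z\,\gamma_p\bigl((w/z)^{1/(p-2)}\bigr),&3\le p\le4,\\[1mm]
(2^p-2)z+p(p-1)(w-z),&p\ge4.
\end{cases}
\end{equation}
In both ranges, the right side is the largest continuous function of $w\ge z>0$ for which the inequality holds in all dimensions. In particular,
\begin{equation}\label{eq:petz}
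\Delta_p(A,B)\ge p(p-1)\Tr A^{p/2}B^{p/2},\qquad p\ge3,
\end{equation}
and the constant $p(p-1)$ is optimal.
\end{thm}

\subsection{Block matrices and several operators}

Let $X,Y,Z\in\M_n$ and $M=\bigl(\begin{smallmatrix}X&Y\\Y^*&Z\end{smallmatrix}\bigr)\ge0$. The arithmetic--geometric mean inequality of Bhatia and Kittaneh \cite{BK90}, in the block form due to Tao \cite{Tao06}, reads
\begin{equation}\label{eq:tao}
2s_j(Y)\le\lambda_j(M),\qquad1\le j\le n.
\end{equation}
We associate with $M$ the numbers
\begin{equation}\label{eq:alpha-block}
\alpha_j=\min\{\lambda_j(X),\lambda_j(Z),s_j(Y)\},\qquad \beta_j=s_j(Y)^2/\alpha_j .
\end{equation}
If $\alpha_j=0$, we set $\beta_j=0$. In that case $s_j(Y)=0$, since the rank of $Y$ exceeds neither that of $X$ nor that of $Z$. Thus $\alpha_j\le\beta_j$ and $\alpha_j\beta_j=s_j(Y)^2$ for all $j$. The numbers in Theorem~\ref{thm:main} are those of the matrix
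\begin{equation}\label{eq:gram}
M_{A,B}=\begin{pmatrix}A^{1/2}\\B^{1/2}\end{pmatrix}\begin{pmatrix}A^{1/2}&B^{1/2}\end{pmatrix}
=\begin{pmatrix}A&A^{1/2}B^{1/2}\\B^{1/2}A^{1/2}&B\end{pmatrix},
\end{equation}
which is also used in \cite{LZ26,Zha26}. Its nonzero eigenvalues are those of $A+B$.

Since $\alpha_j+\beta_j\ge2s_j(Y)$, the following theorem refines the weak majorization contained in \eqref{eq:tao}.

\begin{thm}\label{thm:major}
For every positive semidefinite block matrix $M$ as above, the vector $(\alpha_j+\beta_j)_{j=1}^n$ is weakly majorized by the eigenvalues of $M$. Equivalently,
\begin{equation}\label{eq:major}
\sum_{j=1}^n(\alpha_j+\beta_j-t)_+\le\Tr(M-tI)_+,\qquad t\ge0.
\end{equation}
\end{thm}

Theorem~\ref{thm:main} has the following counterparts for block matrices and for families.

\begin{thm}\label{thm:block}
Let $f$ be continuous on $[0,\infty)$ and $3$-convex on $(0,\infty)$, with $f(0)=0$. Put $\widetilde f(x)=f(2x)-2f(x)$. Then
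\begin{equation}\label{eq:block}
\Tr f(M)-\Tr f(X)-\Tr f(Z)\ge\sum_{j=1}^n\delta_f(\alpha_j,\beta_j)\ge\Tr\widetilde f(|Y|)
\end{equation}
for every $M\ge0$ as above, where $|Y|=(Y^*Y)^{1/2}$. Furthermore, for $A,B,A_1,\ldots,A_m\in\PP_n$,
\begin{align}
\Tr f(A)+\Tr f(B)-2\Tr f\Bigl(\frac{A+B}2\Bigr)&\ge\Tr\widetilde f\Bigl(\frac{|A-B|}2\Bigr),\label{eq:clarkson}\\
\Tr f\Bigl(\sum_{i=1}^mA_i\Bigr)-\sum_{i=1}^m\Tr f(A_i)&\ge\sum_{i<k}\Tr\widetilde f\bigl((A_i^{1/2}A_kA_i^{1/2})^{1/2}\bigr).\label{eq:several}
\end{align}
\end{thm}

For powers, the comparison of the two ends of \eqref{eq:block} is the norm compression inequality of \cite{Aud06,Aud12,LZ26}, and \eqref{eq:clarkson} is \cite[Proposition~3.4]{Zha26}. The commutative power case of \eqref{eq:several} appears in \cite{IM20}.

\medskip
\noindent\textbf{Organization of this paper.}
Section~\ref{sec:major} establishes Theorem~\ref{thm:major}, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. The two optimal bounds for powers are proved in Sections~\ref{sec:envelope} and~\ref{sec:remainder}; only the latter uses tracial joint spectral measures. Section~\ref{sec:block} contains the proof of Theorem~\ref{thm:block}.

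\section{Proof of Theorem~\ref{thm:major}}\label{sec:major}

In this section, we enlarge the off-diagonal block of $M$ by a block diagonal congruence, at a controlled cost in trace, and then apply \eqref{eq:tao}.

\subsection{Two auxiliary lemmas}

The first lemma is a nested version of the subspace construction behind Wielandt's minimax principle; see \cite{Wie55} and \cite[Section~III.3]{Bha97}.

\begin{lem}\label{lem:flags}
Let $X,T\in\M_n$ be Hermitian. There are orthogonal projections $P_J$, indexed by the subsets $J\subseteq\{1,\ldots,n\}$, such that $P_J$ has rank $|J|$, $P_J\le P_{J'}$ whenever $J\subseteq J'$, and
\[
\Tr P_JX\le\sum_{j\in J}\lambda_j(X),\qquad \Tr P_JT\ge\sum_{j\in J}\lambda_j(T).
\]
\end{lem}

\begin{proof}
Choose orthonormal bases with $Tv_j=\lambda_j(T)v_j$ and $Xw_j=\lambda_j(X)w_j$. Suppose first that all leading principal minors of the unitary matrix $U=(w_i^*v_j)_{i,j}$ are nonzero. Then for each $j$ there is a vector $e_j\in v_j+\spn\{v_1,\ldots,v_{j-1}\}$ orthogonal to $w_1,\ldots,w_{j-1}$. These vectors are linearly independent, and
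\[
e_j\in\spn\{v_1,\ldots,v_j\}\cap\spn\{w_j,\ldots,w_n\}.
\]
Let $P_J$ be the orthogonal projection onto $E=\spn\{e_j:j\in J\}$, and write $J=\{j_1<\cdots<j_m\}$. A unit vector $e$ in the span of $e_{j_1},\ldots,e_{j_i}$ satisfies $e^*Te\ge\lambda_{j_i}(T)$. A unit vector $e$ in the span of $e_{j_i},\ldots,e_{j_m}$ satisfies $e^*Xe\le\lambda_{j_i}(X)$. By the minimax principle, the compressions $T_E$ and $X_E$ to $E$ obey
\[
\lambda_i(T_E)\ge\lambda_{j_i}(T),\qquad\lambda_i(X_E)\le\lambda_{j_i}(X).
\]
Summing over $i$ gives the two trace inequalities.

In general, write $U=\exp(\mathrm iH)$ with $H$ Hermitian. The leading principal minors of $U_s=\exp(\mathrm isH)$ are analytic in $s$ and equal $1$ at $s=0$. Hence they are nonzero for all real $s\ne1$ close to $1$. Apply the first case to $X$ and the matrix with eigenvalues $\lambda_j(T)$ and eigenvectors $\sum_i(U_s)_{ij}w_i$. Then let $s\to1$ along a sequence for which all the projections converge.
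\end{proof}

\begin{lem}\label{lem:stretch}
Let $X\in\PP_n$, $Y\in\M_n$, $\tau\ge0$ and $k_1,\ldots,k_n\ge1$. There is a Hermitian matrix $R\ge I$ such that
\begin{align}
\Tr(R^2-I)X&\le\sum_{j=1}^n(k_j^2-1)\lambda_j(X),\label{eq:cost}\\
\sum_{j=1}^n\bigl(s_j(RY)-\tau\bigr)_+&\ge\sum_{j=1}^n\bigl(k_js_j(Y)-\tau\bigr)_+ .\label{eq:gain}
\end{align}
\end{lem}

\begin{proof}
Put $T=(YY^*)^{1/2}$, so that $\lambda_j(T)=s_j(Y)$, and take the projections of Lemma~\ref{lem:flags}. Define
\[
J=\{j:k_js_j(Y)>\tau\},\qquad J_r=\{j\in J:k_j>r\},\qquad R=I+\int_1^\infty P_{J_r}\,dr .
\]
The projections $P_{J_r}$ decrease with $r$, so they can be diagonalized simultaneously. Evaluating on common eigenvectors shows that $R^2=I+\int_1^\infty2rP_{J_r}\,dr$. Therefore
\[
\Tr(R^2-I)X\le\int_1^\infty2r\sum_{j\in J_r}\lambda_j(X)\,dr=\sum_{j\in J}(k_j^2-1)\lambda_j(X),
\]
which implies \eqref{eq:cost}. Since $P_JP_{J_r}=P_{J_r}$, we also have
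\[
\Tr P_JRT=\Tr P_JT+\int_1^\infty\Tr P_{J_r}T\,dr\ge\sum_{j\in J}k_js_j(Y).
\]
By Ky Fan's maximum principle, the left side is at most the sum of the $|J|$ largest singular values of $RT$. These coincide with those of $RY$. Subtracting $\tau|J|$ gives \eqref{eq:gain}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:major}]
Fix $t\ge0$, and put $\tau=t/2$, $c_j=s_j(Y)$ and $J=\{j:\alpha_j+\beta_j>t\}$.

\emph{Step 1: choice of the weights.}
If $j\notin J$ or $\alpha_j=c_j$, let $k_j=l_j=1$. For the remaining $j$ we have $0<\alpha_j<c_j$, and we set
\[
(k_j,l_j)=
\begin{cases}
(c_j/\alpha_j,\,1),&\text{if }\alpha_j=\lambda_j(X),\\
(1,\,c_j/\alpha_j),&\text{if }\alpha_j=\lambda_j(Z)<\lambda_j(X).
\end{cases}
\]
For each $j$ at least one of $k_j,l_j$ equals $1$. For $j\in J$,
\begin{equation}\label{eq:weights}
k_jl_jc_j=\beta_j,\qquad(k_j^2-1)\lambda_j(X)+(l_j^2-1)\lambda_j(Z)=\beta_j-\alpha_j .
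\end{equation}

\emph{Step 2: enlarging the off-diagonal block.}
Apply Lemma~\ref{lem:stretch} to $X$, $Y$ and $(k_j)$ to obtain $R\ge I$. Put $c_j'=s_j(RY)$, so that $c_j'\ge c_j$. Apply the lemma again, to $Z$, $Y^*R$ and $(l_j)$, to obtain $S\ge I$. For $l\ge1$ the function $c\mapsto(lc-\tau)_+-(c-\tau)_+$ is nondecreasing on $[0,\infty)$. Using this between the two applications of \eqref{eq:gain}, we get
\begin{equation}\label{eq:two-steps}
\begin{aligned}
\sum_j\bigl(s_j(RYS)-\tau\bigr)_+
&\ge\sum_j(l_jc_j'-\tau)_+\\
&\ge\sum_j\bigl[(c_j'-\tau)_++(l_jc_j-\tau)_+-(c_j-\tau)_+\bigr]\\
&\ge\sum_j\bigl[(k_jc_j-\tau)_++(l_jc_j-\tau)_+-(c_j-\tau)_+\bigr]\\
&=\sum_j(k_jl_jc_j-\tau)_+\ \ge\ \sum_{j\in J}(\beta_j-\tau).
\end{aligned}
\end{equation}

\emph{Step 3: comparison with $M$.}
Let $K=R\oplus S$. The matrix $KMK\ge0$ has off-diagonal block $RYS$. It has the same eigenvalues as $M^{1/2}K^2M^{1/2}=M+N$, where $N=M^{1/2}(K^2-I)M^{1/2}\ge0$. By \eqref{eq:cost} and \eqref{eq:weights},
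\[
\Tr N=\Tr(R^2-I)X+\Tr(S^2-I)Z\le\sum_{j\in J}(\beta_j-\alpha_j).
\]
The differences $\lambda_i(M+N)-\lambda_i(M)$ are nonnegative and add up to $\Tr N$. Hence \eqref{eq:two-steps} and \eqref{eq:tao}, applied to $KMK$, yield
\[
\sum_{j\in J}(2\beta_j-t)\le\Tr(M+N-tI)_+\le\Tr(M-tI)_++\sum_{j\in J}(\beta_j-\alpha_j).
\]
Rearranging gives \eqref{eq:major}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We reduce the theorem to the functions $h_t(x)=(x-t)_+^2$, $t>0$. This parallels, one order higher, the familiar reduction of subadditivity inequalities to the functions $(x-t)_+$, as in \cite{BU07}. Throughout this section,
\[
h(x)=(x-1)_+^2,\qquad g(x)=(1-x)_+^2,\qquad\text{so that}\qquad g(x)+h(x)=(x-1)^2 .
\]

\subsection{Two scalar inequalities}

\begin{lem}\label{lem:scalar}
Let $f$ be $3$-convex and $c>0$. Then $a\mapsto\delta_f(a,c^2/a)$ is nonincreasing on $(0,c]$. It is strictly decreasing if $f'$ is strictly convex.
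\end{lem}

\begin{proof}
For $0<a<c$ and $b=c^2/a$, the derivative equals
\[
b\left(\frac{f'(a+b)-f'(a)}{b}-\frac{f'(a+b)-f'(b)}{a}\right).
\]
The two quotients are the slopes of the chords of $f'$ over $[a,a+b]$ and $[b,a+b]$. As $a<b$, the first is at most the second, and it is smaller if $f'$ is strictly convex.
\end{proof}

For $a,b\ge0$, define
\begin{equation}\label{eq:psi}
\psi(a,b)=1+\delta_g(a,b)=2ab-\delta_h(a,b).
\end{equation}

\begin{lem}\label{lem:psi}
If $0\le a'\le a\le b$, $b'\ge0$ and $a'b'\le ab$, then $\psi(a',b')\le\psi(a,b)$.
\end{lem}

\begin{proof}
Since $g$ is convex, $\psi$ is nondecreasing in each variable. It vanishes when one variable is zero, which settles the case $a'=0$. Let $a'>0$. The function $-g$ is $3$-convex, so Lemma~\ref{lem:scalar} with $c^2=ab$ gives
\[
\psi(a',b')\le\psi(a',ab/a')\le\psi(a,b).\qedhere
\]
\end{proof}

\subsection{Spectral truncation}

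\begin{prop}\label{prop:hinge}
Let $M=\bigl(\begin{smallmatrix}X&Y\\Y^*&Z\end{smallmatrix}\bigr)\ge0$, and let $\alpha_j,\beta_j$ be given by \eqref{eq:alpha-block}. Then for every $t>0$,
\[
\Tr h_t(M)-\Tr h_t(X)-\Tr h_t(Z)\ge\sum_{j=1}^n\delta_{h_t}(\alpha_j,\beta_j).
\]
\end{prop}

\begin{proof}
Replacing $M$ by $M/t$, we may assume $t=1$. We have
\[
\Tr(M-I)^2-\Tr(X-I)^2-\Tr(Z-I)^2=2\Tr Y^*Y=2\sum_j\alpha_j\beta_j .
\]
Consequently,
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi(M)&:=\Tr g(M)-\Tr g(X)-\Tr g(Z)\\
&\phantom{:}=2\sum_j\alpha_j\beta_j-\bigl(\Tr h(M)-\Tr h(X)-\Tr h(Z)\bigr).
\end{aligned}
\end{equation}
In view of \eqref{eq:psi}, we must show that $\Psi(M)\le\sum_j\psi(\alpha_j,\beta_j)$.

\emph{Step 1: truncating the diagonal blocks.}
Let $\kappa(x)=(\max\{x,1\})^{-1/2}$, let $K=\kappa(X)\oplus\kappa(Z)$, and write
\[
M'=KMK=\begin{pmatrix}X'&Y'\\Y'^*&Z'\end{pmatrix}\ge0 .
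\]
The blocks $X'$ and $Z'$ are obtained by applying $x\mapsto\min\{x,1\}$ to $X$ and $Z$. Thus $g(X')=g(X)$ and $g(Z')=g(Z)$. Since $K$ is a contraction, $\lambda_i(M')\le\lambda_i(M)$ for all $i$. As $g$ is nonincreasing, it follows that
\[
\Psi(M)\le\Psi(M').
\]
Let $\alpha_j',\beta_j'$ be the numbers \eqref{eq:alpha-block} for $M'$. We have $X'\le X$, $Z'\le Z$ and $s_j(Y')\le s_j(Y)$. Hence $\alpha_j'\le\alpha_j$ and $\alpha_j'\beta_j'\le\alpha_j\beta_j$, and Lemma~\ref{lem:psi} gives
\[
\psi(\alpha_j',\beta_j')\le\psi(\alpha_j,\beta_j).
\]
It therefore suffices to prove $\Psi(M')\le\sum_j\psi(\alpha_j',\beta_j')$.

\emph{Step 2: the truncated matrix.}
Since $Z'\le I$, the matrix $\bigl(\begin{smallmatrix}X'&Y'\\Y'^*&I\end{smallmatrix}\bigr)$ is positive semidefinite, so $Y'Y'^*\le X'\le I$. In the same way $Y'^*Y'\le Z'$. Thus $s_j(Y')^2$ is bounded by each of $\lambda_j(X')$, $\lambda_j(Z')$ and $s_j(Y')$. This means that $\alpha_j'\le\beta_j'\le1$. In particular, $h$ vanishes at $\alpha_j'$ and $\beta_j'$, as well as on the spectra of $X'$ and $Z'$.

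Since $h(x)=2\int_1^\infty(x-r)_+\,dr$, Theorem~\ref{thm:major} gives $\Tr h(M')\ge\sum_jh(\alpha_j'+\beta_j')$. By \eqref{eq:Psi} for $M'$ and by \eqref{eq:psi},
\[
\Psi(M')=2\sum_j\alpha_j'\beta_j'-\Tr h(M')
\le\sum_j\bigl(2\alpha_j'\beta_j'-h(\alpha_j'+\beta_j')\bigr)=\sum_j\psi(\alpha_j',\beta_j').\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

We use the classical representation of $3$-convex functions. Suppose that $f'$ is convex on an open interval containing $[r,L]$. On $[r,L]$, the function $f'$ is the sum of an affine function and $\int_{(r,L]}(x-t)_+\,d\sigma(t)$, where $\sigma$ is a finite positive measure. Integration gives
\begin{equation}\label{eq:rep}
f(x)=q(x)+\frac12\int_{(r,L]}h_t(x)\,d\sigma(t),\qquad r\le x\le L,
\end{equation}
with a polynomial $q$ of degree at most two.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $c_j=\lambda_j(C)$.

\emph{Step 1: the inequalities.}
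The first inequality in \eqref{eq:main} is an equality for $f(x)=1,x,x^2$. The common values are $-n$, $0$ and $2\Tr AB=2\sum_jc_j^2$, respectively. For $f=h_t$ it is Proposition~\ref{prop:hinge} applied to $M_{A,B}$, because $h_t(0)=0$ implies $\Tr h_t(M_{A,B})=\Tr h_t(A+B)$. Both sides are linear in $f$ and involve its values at finitely many points of $(0,\infty)$. So \eqref{eq:rep}, on an interval $[r,L]\subset(0,\infty)$ containing these points, proves the general case.

Since $\alpha_j\le c_j$, Lemma~\ref{lem:scalar} gives $\delta_f(\alpha_j,\beta_j)\ge\delta_f(c_j,c_j)$. Summing over $j$ proves the second inequality.

\emph{Step 2: the equality statements.}
In the situation of (i), $c_j^2=\lambda_j(A)\lambda_j(B)$. Hence $\{\alpha_j,\beta_j\}=\{\lambda_j(A),\lambda_j(B)\}$, and equality follows.

For (ii), suppose that $f'$ is strictly convex and that the second inequality is an equality. Lemma~\ref{lem:scalar} gives $\alpha_j=c_j$, so $\lambda_j(A)\ge c_j$ and $\lambda_j(B)\ge c_j$ for all $j$. As $\det A\det B=\prod_jc_j^2$, all of these are equalities. Then
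\[
\Tr(A-B)^2=\Tr A^2+\Tr B^2-2\Tr C^2=0,
\]
and $A=B$.

\emph{Step 3: necessity of $3$-convexity.}
Let $f$ be as in (iii). By homogeneity, each dilate $x\mapsto f(sx)$, $s>0$, satisfies the same hypothesis. So does the average of these dilates against a smooth probability density supported near $s=1$. Such averages are smooth, and their derivatives converge pointwise to $f'$ as the support shrinks. We may therefore assume that $f$ is smooth.

Put $\Phi(a,y)=\delta_f(a,y/a)$. For $0<a_2<a_1$ and $a_1^2<y_2<y_1$, take
\[
A=\diag(a_1,a_2),\qquad B=\diag(y_2/a_1,\,y_1/a_2).
\]
All eigenvalues of $B$ and $C$ exceed $a_1$, so $\alpha_j=a_j$ and $\beta_j=y_j/a_j$. The hypothesis becomes
\[
\Phi(a_1,y_2)+\Phi(a_2,y_1)\ge\Phi(a_1,y_1)+\Phi(a_2,y_2).
\]
Hence $\partial_a\partial_y\Phi\le0$ whenever $a^2<y$. Now $\partial_y\Phi=\int_0^1f''(y/a+sa)\,ds$. Differentiating in $a$ and then setting $y=ab$, we obtain
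\[
\int_0^1(b-sa)f'''(b+sa)\,ds\ge0,\qquad0<a<b.
\]
Letting $a\downarrow0$ gives $f'''(b)\ge0$ for every $b>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:envelope}}\label{sec:envelope}

Write $x=\Tr A^p$, $y=\Tr B^p$, $z=\Tr C^p$ and $c=z^{1/p}$, and let $v$ be as in \eqref{eq:G}. The eigenvalues of $C$ do not change when $A$ and $B$ are interchanged, so we assume $x\le y$.

\subsection{The case \texorpdfstring{$p>0$}{p > 0}}

\begin{proof}[Proof of the inequality for $p>0$]
Let $\varepsilon=-1$ if $1<p<2$, and $\varepsilon=1$ otherwise. Then $f(s)=\varepsilon s^p$ is $3$-convex. Define
\[
\phi(u)=\varepsilon\bigl((1+u^{2/p})^p-1-u^2\bigr),\qquad u\ge1,
\]
so that $\delta_f(a,b^2/a)=a^p\phi(b^p/a^p)$ for $0<a\le b$. The function $\phi$ is convex; an equivalent fact is proved in \cite{IM20}. Indeed,
\[
\phi'(u)=2\varepsilon(p-1)\int_0^1\bigl(u^{1/p}+su^{-1/p}\bigr)^{p-2}\,ds,
\]
where $u^{1/p}+su^{-1/p}$ is nondecreasing in $u\ge1$ and $\varepsilon(p-1)(p-2)\ge0$.

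Put $\alpha=(\sum_j\alpha_j^p)^{1/p}$. Theorem~\ref{thm:main} and Jensen's inequality with weights $\alpha_j^p/\alpha^p$ give
\[
\varepsilon\Delta_p(A,B)\ge\sum_j\alpha_j^p\,\phi\Bigl(\frac{\lambda_j(C)^p}{\alpha_j^p}\Bigr)
\ge\alpha^p\phi\Bigl(\frac{c^p}{\alpha^p}\Bigr)=\delta_f(\alpha,c^2/\alpha).
\]
The definition of $\alpha_j$ shows that $\alpha^p\le\min\{x,y,z\}=vz$. Thus $\alpha\le v^{1/p}c\le c$, and Lemma~\ref{lem:scalar} yields
\[
\varepsilon\Delta_p(A,B)\ge\delta_f(v^{1/p}c,v^{-1/p}c)=\varepsilon\bigl(G_p(x,y,z)-x-y\bigr).\qedhere
\]
\end{proof}

\subsection{The case \texorpdfstring{$p<0$}{p < 0}}

\begin{proof}[Proof of the inequality for $p<0$]
For $T\in\PP_n^+$, put $\|T\|_p=(\Tr T^p)^{1/p}$. This functional is homogeneous of degree one and increases with each eigenvalue of $T$. It is superadditive, because the set $\{T:\|T\|_p\ge1\}=\{T:\Tr T^p\le1\}$ is convex.

Let $k=v^{-1/p}\in(0,1]$. Applying \eqref{eq:tao} to $M_{k^2A,B}$ gives $\|k^2A+B\|_p\ge2kc$. If $k<1$, then $v=x/z$ and $\|A\|_p=c/k$. In all cases, therefore,
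\[
\|A+B\|_p\ge\|k^2A+B\|_p+(1-k^2)\|A\|_p\ge2kc+(1-k^2)\frac ck=(k+k^{-1})c .
\]
Raising this to the negative power $p$ gives $\Tr(A+B)^p\le G_p(x,y,z)$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of the optimality statement]
We use a discrete form of the extremal functions in \cite{IM20}. Let $0<x\le y$ and $0<z\le\sqrt{xy}$. Then $vz\le x$ and $z/v\le y$. For $\eta>0$, define $A,B\in\PP_3^+$ by
\[
A^p=\diag(vz,\ x-vz,\ 0)+\eta I,\qquad B^p=\diag(z/v,\ 0,\ y-z/v)+\eta I .
\]
As $\eta\downarrow0$, the traces of $A^p$, $B^p$ and $C^p$ tend to $x$, $y$ and $z$. The first diagonal entry of $(A+B)^p$ tends to $(v^{1/p}+v^{-1/p})^pz$. If $p>0$, the other two entries tend to $x-vz$ and $y-z/v$. If $p<0$, they are at most $\eta$. In both cases $\Tr(A+B)^p\to G_p(x,y,z)$.
\end{proof}

\begin{rem}\label{rem:range}
For $p>0$, the optimal bound on the other side is known. Put $m=\bigl(\begin{smallmatrix}x^{1/p}&z^{1/p}\\z^{1/p}&y^{1/p}\end{smallmatrix}\bigr)$. Apply to $M_{A,B}$ the inequality of King \cite[Theorem~1]{Kin03} and its extension to $0<p<1$ by Zhang \cite[Theorem~1.6]{Zha26}. They give $\Tr(A+B)^p\le\Tr m^p$ for $0<p\le1$ and $p\ge2$, and the opposite inequality for $1<p<2$. Equality holds for the semidefinite pair $A=e_1e_1^*$, $B=e_2e_2^*$, where the vectors $e_1,e_2$ have Gram matrix $m$.

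For $p<0$, the optimal continuous lower bound is $0$. Indeed, any triple with $z^2<xy$ can be approached by letting $A^{-1}$ and $B^{-1}$ tend to rank-one matrices with different ranges. Since $(A+B)^{-1}$ lies below both $A^{-1}$ and $B^{-1}$, it tends to $0$.

By scaling and taking direct sums, the quadruples $(x,y,z,\Tr(A+B)^p)$ from all dimensions form a convex cone. Hence, over each positive triple with $z^2\le xy$, the closure of this cone consists of exactly the interval between $G_p(x,y,z)$ and the bound just described.
\end{rem}

\section{Proof of Theorem~\ref{thm:remainder}}\label{sec:remainder}

Here we follow Zhang's proof of \eqref{eq:aud} for positive exponents, but keep track of one more moment of the measure. We need the following consequence of Hein\"avaara's theorem.

\begin{lem}[{\cite{Hei25}; see \cite[Lemmas~3.1 and~3.2]{Zha26}}]\label{lem:tjsm}
Let $D,O$ be Hermitian matrices with $D\pm O\ge0$. There is a positive measure $\mu$ on $\{(\xi,\eta)\in\R^2:\xi\ge|\eta|\}$ such that
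\[
\Tr|sD+tO|^p=p(p+1)\int|s\xi+t\eta|^p\,d\mu(\xi,\eta)
\]
for all $s,t\in\R$ and $p>0$.
\end{lem}

\begin{lem}\label{lem:chi}
Let $p\ge3$ and $\chi(u)=\gamma_p(u^{1/(p-2)})$ for $u\ge1$. Then $\chi(u)\ge p(p-1)u$, and $\chi(u)/u\to p(p-1)$ as $u\to\infty$. If $3\le p\le4$, then $\chi$ is increasing and convex. If $p\ge4$, then
\begin{equation}\label{eq:chi-linear}
\chi(u)\ge2^p-2+p(p-1)(u-1).
\end{equation}
\end{lem}

\begin{proof}
Put $a=u^{1/(p-2)}$ and
\[
I_r(a)=\int_0^1(1-t)\bigl[(1+t/a)^r+(1-t/a)^r\bigr]\,dt .
\]
Taylor's formula with integral remainder, applied to $\gamma_p$ and $\gamma_p'$, gives
\[
\chi(u)=p(p-1)\,u\,I_{p-2}(a),\qquad\chi'(u)=p(p-1)\,I_{p-3}(a).
\]
Clearly $I_r(a)\to1$ as $a\to\infty$. For $r\ge1$, convexity of $s\mapsto s^r$ gives $I_r\ge1$. For $0\le r\le1$, concavity shows that the positive function $I_r$ is nondecreasing. All assertions follow, since $\chi(1)=2^p-2$.
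\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
\emph{Step 1: an integral formula.}
Let $D=A\oplus B$ and $O=M_{A,B}-D$. Both $D+O$ and $D-O$ are unitarily similar to $M_{A,B}$, and $\Tr|O|^p=2z$. Take $\mu$ from Lemma~\ref{lem:tjsm}, and put $\nu=p(p+1)\mu/2$. Then $\int|\eta|^p\,d\nu=z$, and
\begin{equation}\label{eq:Delta-int}
\Delta_p(A,B)=\int\bigl[(\xi+\eta)^p+(\xi-\eta)^p-2\xi^p\bigr]\,d\nu
=\int_{\eta\ne0}\chi\Bigl(\frac{\xi^{p-2}}{|\eta|^{p-2}}\Bigr)|\eta|^p\,d\nu .
\end{equation}

\emph{Step 2: the additional moment.}
Differentiate the identity $\Tr(D+tO)^p=2\int(\xi+t\eta)^p\,d\nu$ twice at $t=0$. This is legitimate because $|\eta|\le\xi$ and $\xi^p$ is integrable. Let $(u_i)$ and $(v_j)$ be orthonormal eigenbases of $A$ and $B$, with eigenvalues $a_i$ and $b_j$. The divided difference formula for derivatives of matrix functions \cite[Section~V.3]{Bha97} gives
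\[
(p-1)\int\xi^{p-2}\eta^2\,d\nu=\sum_{i,j}\frac{a_i^{p-1}-b_j^{p-1}}{a_i-b_j}\,a_ib_j\,|u_i^*v_j|^2,
\]
where the quotient is read as a derivative when $a_i=b_j$. By Jensen's inequality,
\[
\frac{a^{p-1}-b^{p-1}}{(p-1)(a-b)}=\int_0^1\bigl(sa+(1-s)b\bigr)^{p-2}ds\ge\Bigl(\frac{a+b}2\Bigr)^{p-2}\ge(ab)^{p/2-1}.
\]
Therefore
\begin{equation}\label{eq:moment}
w':=\int\xi^{p-2}\eta^2\,d\nu\ge\sum_{i,j}(a_ib_j)^{p/2}|u_i^*v_j|^2=w .
\end{equation}

\emph{Step 3: the inequalities.}
Recall from \eqref{eq:ALT} that $w\ge z$. If $3\le p\le4$, apply Jensen's inequality in \eqref{eq:Delta-int} with the probability measure $|\eta|^p\,d\nu/z$. By Lemma~\ref{lem:chi} and \eqref{eq:moment},
\[
\Delta_p(A,B)\ge z\chi(w'/z)\ge z\chi(w/z).
\]
If $p\ge4$, inserting \eqref{eq:chi-linear} into \eqref{eq:Delta-int} gives $\Delta_p(A,B)\ge(2^p-2)z+p(p-1)(w'-z)$. Together with \eqref{eq:moment}, this proves \eqref{eq:remainder}. Inserting $\chi(u)\ge p(p-1)u$ instead proves \eqref{eq:petz}.

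\emph{Step 4: optimality.}
All the traces involved are continuous on $\PP_n\times\PP_n$, so semidefinite examples suffice. For $a\ge c>0$, choose unit vectors $e_1,e_2$ with $|e_1^*e_2|=c/a$, and let $A=ae_1e_1^*$ and $B=ae_2e_2^*$ in $\PP_2$. The eigenvalues of $A+B$ are $a\pm c$. Hence this pair has
\[
z=c^p,\qquad w=a^{p-2}c^2,\qquad\Delta_p(A,B)=z\chi(w/z).
\]
Every $w\ge z>0$ arises in this way, so the bound for $3\le p\le4$ is optimal. Letting $a/c\to\infty$ shows, for every $p\ge3$, that the constant in \eqref{eq:petz} is optimal.

Finally, let $p\ge4$ and fix $w_0\ge z_0>0$. The scalar pair $A=B=z_0^{1/p}$ gives equality if $w_0=z_0$. Otherwise, take its direct sum with the pair above, where $c^2=(w_0-z_0)a^{2-p}$ and $a\to\infty$. For the direct sum, $w=w_0$ and $z\to z_0$. By Lemma~\ref{lem:chi}, $\Delta_p$ tends to $(2^p-2)z_0+p(p-1)(w_0-z_0)$.
\end{proof}

\section{Block matrices and several operators}\label{sec:block}

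\begin{proof}[Proof of Theorem~\ref{thm:block}]
For $\varepsilon>0$, the function $f_\varepsilon(x)=f(x+\varepsilon)-f(\varepsilon)$ has a convex derivative on $(-\varepsilon,\infty)$. On any interval $[0,L]$ it therefore has a representation \eqref{eq:rep}, with $q(0)=0$. The first inequality in \eqref{eq:block} is an equality for $x$ and $x^2$, and it holds for each $h_t$ by Proposition~\ref{prop:hinge}. Thus it holds for $f_\varepsilon$, and for $f$ on letting $\varepsilon\downarrow0$. The second inequality follows termwise from Lemma~\ref{lem:scalar}; the terms with $\alpha_j=0$ vanish on both sides.

To obtain \eqref{eq:clarkson}, take $X=Z=(A+B)/2$ and $Y=(A-B)/2$. Then $M$ is unitarily similar to $A\oplus B$, and \eqref{eq:block} applies.

For \eqref{eq:several}, put $\varphi(y)=\widetilde f(\sqrt y)$. The derivative
\[
\varphi'(y)=\frac{f'(2\sqrt y)-f'(\sqrt y)}{\sqrt y}
\]
is the slope of the chord of $f'$ over $[\sqrt y,2\sqrt y]$, so it is nondecreasing. Hence $\varphi$ is convex, and $\varphi(0)=0$. Let $B=A_2+\cdots+A_m$. Applying \eqref{eq:block} to $M_{A_1,B}$, and then \eqref{eq:rotfeld}, we get
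\[
\Tr f(A_1+B)-\Tr f(A_1)-\Tr f(B)\ge\Tr\varphi\bigl(A_1^{1/2}BA_1^{1/2}\bigr)\ge\sum_{k=2}^m\Tr\varphi\bigl(A_1^{1/2}A_kA_1^{1/2}\bigr).
\]
Induction on $m$ finishes the proof.
\end{proof}

\end{document}
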